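\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{{\mathbb R}^n}}
\newcommand{\e}{\varepsilon}
\newcommand{\cG}{{\mathcal G}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{Cap}

\title[Capacity inequalities for subharmonic kernels]{P\'olya and Szeg\H{o}'s capacity inequality for all subharmonic kernels, and the transverse energy conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 31B15; Secondary 31A15}
\keywords{Newtonian capacity, logarithmic capacity, subharmonic kernel, Neumann strip, symmetrization}

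\begin{document}

\begin{abstract}
Among compact sets of given Newtonian capacity (logarithmic capacity, in the plane), the ball is shown to have the least energy for every radial kernel that is subharmonic away from its pole. The kernel $1/|x|$ in the plane gives P\'olya and Szeg\H{o}'s conjecture of 1945, which was settled recently by methods special to power laws. Clark and Laugesen's transverse energy conjecture for insulated strips is proved as well, in every dimension and with its equality statement.

Both results come from a symmetrization of measures that leaves the Coulomb energy unchanged while lowering the energy of every convex function of the Coulomb kernel.
\end{abstract}

\maketitle

\section{\bf Introduction}

P\'olya and Szeg\H{o} \cite{PS45} asked in 1945 whether the electrostatic and logarithmic capacities of a compact planar set must satisfy
\begin{equation} \label{eq:PS}
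\capa_1(K) \leq \frac{2}{\pi} \capa_0(K) ,
\end{equation}
equality holding for disks. The question compares the energies of a single set for two kernels, $1/|x|$ and $\log 1/|x|$. The first kernel is a convex function of the second. We show that this convexity alone forces the disk to be extremal, and that the same principle holds in all dimensions.

Classical symmetrization is of no direct help, since it lowers both capacities at once. We construct instead a rearrangement of measures that holds one of the two energies exactly fixed. The same rearrangement settles the conjecture on insulated strips that Clark and Laugesen \cite{CL26b} proposed as a route to \eqref{eq:PS}.

\subsection*{History of the problem}
Szeg\H{o} obtained \eqref{eq:PS} for connected sets up to a factor of $1.07$; see \cite[Section 1]{CL26b}. Clark and Laugesen placed the inequality in a family of conjectures on Riesz capacities \cite{CL25}, joined its two sides by a family of strip energies \cite{CL26a}, and reduced it to a conjectured inequality for the transverse Dirichlet integral in a strip \cite{CL26b}.

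Inequality \eqref{eq:PS} was then proved by Su, Sun and Xiong \cite{SSX26} and by Deng \cite{D26}. They showed more generally that in $\Rn$ the ball maximizes $\capa_q/\capa_{n-2}$ when $n-2<q<n$. Both proofs rest on a pointwise gradient estimate tied to the explicit potential of a ball for the kernel $|x|^{-q}$. They bypass the strip, and leave the transverse energy conjecture open.

\subsection*{P\'olya--Szeg\H{o} inequality for general kernels}
Let $n \geq 2$ and write
\[
N(x) = \begin{cases} |x|^{2-n} , & n \geq 3 , \\ \log 1/|x| , & n=2 , \end{cases}
\]
for the Newtonian (Coulomb) kernel. By a \emph{subharmonic kernel} we mean a radial function $G$ that is subharmonic on $\Rn \setminus \{0\}$ and tends to $G(0)=+\infty$ at the origin. Equivalently, $G=\Phi \circ N$ where $\Phi$ is convex and $\Phi(s) \to \infty$ as $s \to \infty$. The $G$-energy of a compact set is
\[
V_G(K) = \min_\mu \iint G(x-y) \, d\mu(x) d\mu(y) ,
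\]
with $\mu$ ranging over probability measures on $K$. Smaller energy means larger capacity.

\begin{theorem}[Ball maximizes every subharmonic capacity] \label{th:PS}
Let $G=\Phi \circ N$ be a subharmonic kernel on $\Rn$, $n \geq 2$. If $K$ is compact and $B$ is a closed ball with $\capa_{n-2}(K)=\capa_{n-2}(B)>0$, then
\[
V_G(K) \geq V_G(B) .
\]
If $\Phi$ is strictly convex and $V_G(K)=V_G(B)<\infty$, then every minimizing measure for $K$ is a translate of a radial minimizing measure for $B$.
\end{theorem}

\subsubsection*{Remarks}
1. Taking $\Phi(s)=e^s$ in the plane gives \eqref{eq:PS}. The kernels $|x|^{-q}$ with $n-2<q<n$ give the inequalities of \cite{D26,SSX26}. Among Riesz kernels the hypothesis cannot be relaxed, since for $0<q<n-2$ a set of Newtonian capacity zero can have positive $q$-capacity.

2. No homogeneity is assumed, and nothing need be known about the equilibrium measure of the ball. For example, if $p_t$ is the heat kernel and $u \geq 0$ is nonincreasing, then $G=\int_0^\infty p_t \, u(t) \, dt$ is subharmonic away from the origin, provided it is finite there. Thus the theorem covers the Bessel capacities of order at most $2$, and the capacities of subordinate Brownian motions whose Green functions have this form, such as the transient relativistic stable processes.

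\subsection*{The transverse energy conjecture}
Let $S=\Rn \times (-1,1)$, with points written $(x,z)$, and regard $\Rn$ as the plane $z=0$. Call $U$ a \emph{strip potential at level $E \in \R$} for a compact set $K \subset \Rn$ if:
\begin{itemize}
\item $U$ is superharmonic in $S$, is harmonic off $K$, and has vanishing normal derivative on $\partial S$;
\item $U=E$ on $K$, apart from a set of inner $(n-1)$-capacity zero;
\item $U(x,z)=N(x)+O(|x|^{1-n})$ as $|x| \to \infty$, uniformly in $z$.
\end{itemize}
The next theorem is \cite[Conjecture 1.2]{CL26b}. The conjecture imposes also an asymptotic condition on the gradient, which we do not need.

\begin{theorem}[Ball minimizes transverse energy] \label{th:transverse}
Let $n \geq 2$. Suppose $U$ and $V$ are strip potentials at the same level for a compact set $K \subset \Rn$ and a closed ball $B \subset \Rn$ of positive radius, respectively. Then
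\begin{equation} \label{eq:transverse}
\int_S \Big( \frac{\partial U}{\partial z} \Big)^{2} dx dz \geq \int_S \Big( \frac{\partial V}{\partial z} \Big)^{2} dx dz .
\end{equation}
Equality holds if and only if $K$ is the union of a translate of $B$ and a set of inner $(n-1)$-capacity zero.
\end{theorem}

Write $E_K(t)$ for the energy of $K$ in the insulated strip $\Rn \times (-t,t)$, as defined in \cite[Section 3]{CL26b}. The known inequality between $\capa_{n-2}$ and $\capa_{n-1}$ compares the limiting cases $t \to 0$ and $t \to \infty$. Now any two thicknesses can be compared.

\begin{corollary}[Monotonicity in the thickness] \label{co:thickness}
Suppose $K \subset \Rn$ is compact and is not the union of a ball and a set of inner $(n-1)$-capacity zero. If a closed ball $B$ satisfies $E_K(t_0)=E_B(t_0)<\infty$ for some $t_0>0$, then $E_K(t)<E_B(t)$ for $0<t<t_0$ and $E_K(t)>E_B(t)$ for $t_0<t<\infty$.
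\end{corollary}

\subsubsection*{Strategy of the proofs}
To each probability measure $\mu$ we associate a radial measure $\mu^\sharp$ with the same Coulomb energy. There are three stages.
\begin{itemize}
\item We peel $\mu$ into layers by repeatedly removing the portion that has least Coulomb energy. Each layer has a potential that attains its maximum on all the later layers, just as happens for concentric spheres.
\item We replace each layer by a sphere. Mutual Coulomb energies are unchanged, and mutual energies for the truncated kernels $\min(N,s)$ increase. Hence the energy of every convex function of $N$ decreases, which gives Theorem \ref{th:PS}.
\item The transverse energy turns out to equal a multiple of the level $E$, minus an average of truncated energies. Rearrangement reduces Theorem \ref{th:transverse} to radial measures, where a maximum principle finishes the proof.
\end{itemize}

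\subsection*{Outline of the paper}
Section \ref{sec:definitions} collects definitions. The rearrangement is introduced in Section \ref{sec:rearrangement}, and the two propositions behind it are proved in Sections \ref{sec:layers} and \ref{sec:pairs}. Theorem \ref{th:PS} follows in Section \ref{sec:mainproof}. Section \ref{sec:extremality} develops an extremal property of the ball's equilibrium measure, from which Theorem \ref{th:transverse} is deduced in Section \ref{sec:transverse}. Appendix \ref{sec:strip} supplies the needed facts about strip potentials.

\subsection*{Related problems and literature}
Convex increasing functions of the Newtonian kernel form the class of kernels used in Carleson's book \cite{C67}. Energy minimization under an upper constraint, by which we define the layers, is due to Rakhmanov \cite{R96} and Dragnev and Saff \cite{DS97}. Representing a measure as an integral of equilibrium measures of nested sets is an idea from Buyarov and Rakhmanov's work on external fields \cite{BR99}.

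The argument in Section \ref{sec:pairs} moves along the level sets of potentials toward infinity, where they become round. Agostiniani and Mazzieri \cite{AM20} used that motion to obtain monotonicity formulas for a single potential. Deforming several factors of a convolution simultaneously is familiar from heat flow proofs of Young's inequality \cite{BCCT08,CLL04}. Theorem \ref{th:extremal} is related to the moment inequalities of \cite{CL24}.

The wider conjectures of \cite{CL25}, in which an arbitrary Riesz capacity is held fixed, are not settled here. In particular, our method gives no information when both exponents lie below $n-2$.

\section{\bf Kernels, energy and capacity: definitions and properties}
\label{sec:definitions}

Measures on $\Rn$ are positive, finite and compactly supported unless stated otherwise, and $|\mu|$ denotes total mass. For a radial kernel $G$, write
\[
G\mu = G*\mu , \qquad I_G(\mu,\nu)=\int G\mu \, d\nu , \qquad I_G(\mu)=I_G(\mu,\mu) .
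\]
We write $N(r)$ for the value of $N$ at radius $r$. It decreases from $(0,\infty)$ onto an interval $J$, namely $J=(0,\infty)$ when $n \geq 3$ and $J=\R$ when $n=2$. Define $\gamma>0$ by $-\Delta N=\gamma \delta_0$.

The Newtonian capacity (logarithmic if $n=2$) is $\capa_{n-2}(K)=N^{-1}(V_N(K))$, interpreted as $0$ if the energy is infinite. For a ball it equals the radius. The Riesz capacity for $q>0$ is $\capa_q(K)=V_G(K)^{-1/q}$ with $G=|x|^{-q}$. A set has inner $(n-1)$-capacity zero if $\capa_{n-1}$ vanishes on all its compact subsets.

Let $\sigma_r$ be the uniform probability measure on the sphere $|x|=r$. Three classical facts will be used; see \cite[Chapter I]{L72}, and \cite{ST97} for the plane.
\begin{itemize}
\item \emph{Newton's theorem.} The potential $N\sigma_r$ equals the truncated kernel
\[
N_r=\min(N,N(r)) .
\]
\item \emph{Frostman's maximum principle.} If $N\nu \leq c$ on $\supp \nu$ then $N\nu \leq c$ on $\Rn$.
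\item \emph{Positivity.} If $\nu \neq \nu'$ have equal mass and finite Newtonian energy, then $I_N(\nu-\nu')>0$.
\end{itemize}

Truncated kernels generate all convex functions of $N$. Indeed, let $G=\Phi \circ N$ with $\Phi : J \to \R$ convex, and let $D>0$. Since $N-N_r=(N-N(r))_+$, Taylor's formula for $\Phi$ at $N(D)$ gives
\begin{equation} \label{eq:taylor}
G = a+bN+\int_{(0,D)} (N-N_r) \, d\kappa(r) , \qquad 0<|x| \leq D .
\end{equation}
Here $b=\Phi'_+(N(D))$, and $\kappa \geq 0$ is the image of the measure $\Phi''$ under $N^{-1}$. If $\Phi$ is strictly increasing then $b>0$. If $\Phi$ is strictly convex then $\kappa$ charges every subinterval of $(0,D)$.

A subharmonic kernel is bounded below by $\e N-C$ for some $\e>0$. Thus a measure of finite $G$-energy has finite Newtonian energy.

Lastly, $I_{N_r}(\mu)$ is continuous in $r$. Its values for all $r$ determine the distribution of $|x-y|$ under $\mu \times \mu$, because the right derivative of $\iint \min(N(x-y),s) \, d\mu d\mu$ with respect to $s$ is the measure of $\{ N(x-y)>s \}$.

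\section{\bf The Coulomb rearrangement and its effect on energies}
\label{sec:rearrangement}

Let $\mu$ be a probability measure with $I_N(\mu)<\infty$. Its \emph{energy profile} is
\[
e(m) = \min \{ I_N(\nu) : 0 \leq \nu \leq \mu , \ |\nu|=m \} , \qquad 0<m<1 .
\]
For a radial measure $\mu=\int_0^1 \sigma_{R(m)} \, dm$ with $R$ nonincreasing, the minimum is attained by the outermost portion of mass $m$, and so $e''=2N(R)$. The next proposition says that every measure has a layered structure of the same kind.

\begin{proposition}[Decomposition into layers] \label{pr:layers}
Let $\mu$ be a probability measure with $I_N(\mu)<\infty$. There is a nonincreasing function $R$ on $(0,1)$, with
\[
0<R \leq \capa_{n-2}(\supp \mu) \qquad \text{and} \qquad e''=2N(R) \ \text{a.e.},
\]
and a measurable family of probability measures $\omega_m$ on $\supp \mu$, such that $\mu=\int_0^1 \omega_m \, dm$ and
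\begin{align}
N\omega_m & \leq N(R(m)) \ \text{on $\Rn$} && \text{for a.e.\ $m$,} \label{eq:layerbound} \\
I_N(\omega_m,\omega_{m'}) & = I_N(\sigma_{R(m)},\sigma_{R(m')}) && \text{for a.e.\ $(m,m')$.} \label{eq:layerenergy}
\end{align}
\end{proposition}

\begin{definition*}[Coulomb rearrangement]
With $R$ as in the proposition, let
\[
\mu^\sharp = \int_0^1 \sigma_{R(m)} \, dm .
\]
This radial probability measure has the same energy profile as $\mu$. It does not change when $\mu$ is translated.
\end{definition*}

For example, if $\mu$ is the Newtonian equilibrium measure of a set $K$, then $\mu^\sharp$ is uniform on the sphere of radius $\capa_{n-2}(K)$.

\begin{theorem}[Rearrangement inequalities] \label{th:rearrangement}
Let $\mu$ be a probability measure on $\Rn$, $n \geq 2$, with $I_N(\mu)<\infty$.

(a) $I_N(\mu^\sharp)=I_N(\mu)$, and $\mu^\sharp$ is supported in the ball $|x| \leq \capa_{n-2}(\supp \mu)$.

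(b) If $G=\Phi \circ N$ with $\Phi$ convex, then
\[
I_G(\mu^\sharp) \leq I_G(\mu) .
\]
If $\Phi$ is strictly convex and the two sides are equal and finite, then $\mu$ is a translate of $\mu^\sharp$.

(c) If $G$ is a subharmonic kernel and $G\mu \leq E$ on $\supp \mu$, then $G\mu^\sharp \leq E$ on $\supp \mu^\sharp$.
\end{theorem}

The proof compares the layers two at a time, by means of the following auxiliary estimate.

\begin{proposition}[Truncated energy of two layers] \label{pr:pairs}
If probability measures $\omega$ and $\omega'$ satisfy $N\omega \leq N(R)$ and $N\omega' \leq N(R')$ on $\Rn$, then
\[
I_{N_r}(\omega,\omega') \leq I_{N_r}(\sigma_R,\sigma_{R'}) , \qquad r>0 .
\]
\end{proposition}

\section{\bf Proof of Proposition \ref{pr:layers}}
\label{sec:layers}

We begin with the variational conditions for the constrained problem, which are standard \cite{DS97,R96}.

\begin{lemma}[Portion of least energy] \label{le:constrained}
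Let $\lambda$ be a measure with $I_N(\lambda)<\infty$, and let $0<m<|\lambda|$. Among measures $\nu \leq \lambda$ of mass $m$, exactly one minimizes $I_N$. It is characterized by the existence of a constant $c$ such that
\begin{equation} \label{eq:EL}
N\nu \leq c \ \text{on $\Rn$} , \qquad N\nu=c \quad (\lambda-\nu)\text{-a.e.}
\end{equation}
\end{lemma}

\begin{proof}
A minimizer $\nu$ exists by weak compactness and lower semicontinuity. Its first variation gives $\int N\nu \, d(\nu'-\nu) \geq 0$ for each competitor $\nu'$. Let $c$ be the essential infimum of $N\nu$ with respect to $\lambda-\nu$, which is finite.

Suppose $\{ N\nu>c+\e \}$ had positive $\nu$-measure for some $\e>0$. Then we could move a little mass from that set to $\{ N\nu<c+\e \}$, which has positive $(\lambda-\nu)$-measure, and so violate the first variation inequality. Hence $N\nu \leq c$ holds $\nu$-a.e. It then holds on $\supp \nu$ by lower semicontinuity, and everywhere by Frostman's principle. This proves \eqref{eq:EL}.

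Conversely, if $\nu$ satisfies \eqref{eq:EL} and $\nu'$ is a competitor, then
\[
\int N\nu \, d(\nu'-\nu) = \int (N\nu-c) \, d(\lambda-\nu) + \int (c-N\nu) \, d(\lambda-\nu') \geq 0 .
\]
Thus $I_N(\nu') \geq I_N(\nu)+I_N(\nu'-\nu)$, which exceeds $I_N(\nu)$ unless $\nu'=\nu$.
\end{proof}

Write $\nu_m$ and $c(m)$ for the minimizer and constant belonging to $\lambda=\mu$. Put $\nu_0=0$, $c(0)=0$, $\nu_1=\mu$ and $K=\supp \mu$.

\subsubsection*{Step 1 --- the minimizers increase}
Let $0 \leq m_1<m_2<1$. Apply the lemma to $\mu-\nu_{m_1}$ with mass $m_2-m_1$, obtaining a measure $\tau$ and a constant $c'$. The sum $\nu_{m_1}+\tau$ satisfies \eqref{eq:EL} for $\lambda=\mu$, with constant $c(m_1)+c'$, and so it equals $\nu_{m_2}$. Therefore $\nu_{m_2}-\nu_{m_1} \geq 0$ and
\begin{equation} \label{eq:increment}
N(\nu_{m_2}-\nu_{m_1}) \leq c(m_2)-c(m_1) \ \text{on $\Rn$, with equality $(\mu-\nu_{m_2})$-a.e.}
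\end{equation}

\subsubsection*{Step 2 --- the radii}
If $m_1<m_2<m_3<1$, then the equality statement in \eqref{eq:increment} gives
\begin{equation} \label{eq:rectangle}
I_N(\nu_{m_2}-\nu_{m_1},\nu_{m_3}-\nu_{m_2}) = \big( c(m_2)-c(m_1) \big)(m_3-m_2) .
\end{equation}
The left side is at most $(c(m_3)-c(m_2))(m_2-m_1)$, by \eqref{eq:increment} applied to the second increment. Hence $c$ is convex on $[0,1)$.

Further, $(\nu_{m_2}-\nu_{m_1})/(m_2-m_1)$ is a probability measure on $K$ and so has energy at least $V_N(K)$. By \eqref{eq:increment}, every difference quotient of $c$ is at least $V_N(K)$. Thus $c$ is continuous at $0$ and is the integral of its right derivative $s(m)$, which is nondecreasing with $s \geq V_N(K)$. Define $R(m)=N^{-1}(s(m))$. Then $R$ is nonincreasing and $0<R \leq \capa_{n-2}(K)$.

\subsubsection*{Step 3 --- the layers}
For $\varphi \in C(K)$, the function $m \mapsto \int \varphi \, d\nu_m$ is Lipschitz on $[0,1]$ with constant $\max |\varphi|$. By considering a countable dense set of $\varphi$, we find for a.e.\ $m$ that $(\nu_{m+\e}-\nu_m)/\e$ converges weakly as $\e \searrow 0$ to a probability measure $\omega_m$ on $K$, and that
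\[
\nu_{m_2}-\nu_{m_1}=\int_{m_1}^{m_2} \omega_m \, dm , \qquad 0 \leq m_1<m_2 \leq 1 .
\]
Lower semicontinuity of $N$ and \eqref{eq:increment} give $N\omega_m \leq s(m)$ everywhere, which is \eqref{eq:layerbound}.

In particular, $s(m)-I_N(\omega_m,\omega_{m'}) \geq 0$. By \eqref{eq:rectangle}, this quantity integrates to zero over each rectangle $(m_1,m_2) \times (m_2,m_3)$. Countably many such rectangles cover the triangle $m<m'$, and so $I_N(\omega_m,\omega_{m'})=s(m)$ almost everywhere in that triangle. Newton's theorem gives the same value for $I_N(\sigma_{R(m)},\sigma_{R(m')})$, proving \eqref{eq:layerenergy}. Finally,
\[
e(m)=I_N(\nu_m)=2\int_0^m (m-m') s(m') \, dm' ,
\]
so that $e''=2s=2N(R)$ a.e. \qed

\section{\bf Proof of Proposition \ref{pr:pairs}}
\label{sec:pairs}

Let $\rho_1,\rho_2,\rho_3$ be smooth, compactly supported probability densities, with potentials $u_i=N\rho_i$. For $s \in J$ the function $\min(u_i,s)$ is superharmonic and agrees with $u_i$ outside a compact set. Hence it is the potential of a compactly supported probability measure $\rho_i^s$. Define
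\[
F(s_1,s_2,s_3) = \iiint N(x_1+x_2+x_3) \, d\rho_1^{s_1}(x_1) \, d\rho_2^{s_2}(x_2) \, d\rho_3^{s_3}(x_3) .
\]

\subsubsection*{Step 1 --- $F$ is concave on $J^3$}
We smooth the truncation. Let $\theta$ be a smooth concave function with $\theta(v)=v$ for $v \leq -\delta$ and $\theta(v)=0$ for $v \geq \delta$. When $s_i-\delta \in J$, put
\[
f_i=s_i+\theta(u_i-s_i) , \quad \chi_i=1-\theta'(u_i-s_i) , \quad \alpha_i=-\theta''(u_i-s_i) , \quad g_i=-\Delta f_i .
\]
The functions $f_i-u_i,\chi_i,\alpha_i,g_i$ are smooth and compactly supported, and $g_i/\gamma$ is a probability density with potential $f_i$. One has $\alpha_i \geq 0$ and
\begin{equation} \label{eq:derivs}
\partial_{s_i} f_i=\chi_i , \qquad \partial_{s_i} \chi_i=-\alpha_i , \qquad \nabla \chi_i=\alpha_i \nabla u_i ,
\end{equation}
\begin{equation} \label{eq:gbound}
g_i=\alpha_i |\nabla u_i|^2+\gamma \, \theta'(u_i-s_i) \rho_i \geq \alpha_i |\nabla u_i|^2 .
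\end{equation}

Define $F_\delta$ like $F$, with $g_i/\gamma$ in place of $\rho_i^{s_i}$. Then $\gamma^2 F_\delta=(f_1*g_2*g_3)(0)$, and the same formula holds with the indices permuted. Spatial derivatives pass freely between the factors of a convolution, and so by \eqref{eq:derivs},
\begin{align*}
\gamma^2 \partial_{s_1}^2 F_\delta & = -(\alpha_1*g_2*g_3)(0) , \\
\gamma^2 \partial_{s_1} \partial_{s_2} F_\delta & = -(\chi_1*\Delta \chi_2*g_3)(0) = -\sum_{l=1}^n (\partial_l \chi_1*\partial_l \chi_2*g_3)(0) .
\end{align*}
Hence for $(a_1,a_2,a_3) \in \R^3$,
\[
-\gamma^2 \sum_{i,j} a_i a_j \, \partial_{s_i} \partial_{s_j} F_\delta = \iint Q \, dx_1 dx_2 ,
\]
where
\[
Q=\sum_i a_i^2 \alpha_i g_j g_k+2\sum_{i<j} a_i a_j \alpha_i \alpha_j (\nabla u_i \cdot \nabla u_j) \, g_k .
\]
Here $\{i,j,k\}=\{1,2,3\}$, functions with index $i$ are evaluated at $x_i$, and $x_3=-x_1-x_2$. At points where all three $g_i$ are positive,
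\[
\frac{Q}{g_1 g_2 g_3} = \Big| \sum_i \frac{a_i \alpha_i \nabla u_i}{g_i} \Big|^2+\sum_i \frac{a_i^2 \alpha_i \, (g_i-\alpha_i |\nabla u_i|^2)}{g_i^2} \geq 0
\]
by \eqref{eq:gbound}. At other points we replace each $g_i$ by $g_i+\e$ and let $\e \to 0$. Thus $Q \geq 0$, and $F_\delta$ is concave.

As $\delta \to 0$, the potentials $f_i$ converge uniformly to $\min(u_i,s_i)$. The measures $g_i/\gamma$ have supports in a fixed bounded set, and so converge weakly to $\rho_i^{s_i}$. Therefore $F_\delta \to F$ pointwise, and $F$ is concave.

\subsubsection*{Step 2 --- passage to large scales}
Fix radii $R_i>0$ and let $s_i=N(R_i)$. For $t \geq 1$, let $\tau_{i,t}$ be the image of $\rho_i^{N(tR_i)}$ under the map $x \mapsto x/t$, and put
\[
A(t)=\iiint N(x_1+x_2+x_3) \, d\tau_{1,t} \, d\tau_{2,t} \, d\tau_{3,t} .
\]
The potential of $\tau_{i,t}$ is the minimum of $N(R_i)$ and the potential of the rescaled density $t^n \rho_i(tx)$. If $\rho_i$ is supported in $|x| \leq d$, it follows that
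\[
N_{R_i}(|x|+d/t) \leq N\tau_{i,t}(x) \leq N_{R_i}\big( (|x|-d/t)_+ \big)
\]
and that $\tau_{i,t}$ is supported in $|x| \leq R_i+d/t$. Hence as $t \to \infty$ one has $N\tau_{i,t} \to N_{R_i}$ uniformly and $\tau_{i,t} \to \sigma_{R_i}$ weakly. Consequently
\[
A(t) \to \iiint N(x_1+x_2+x_3) \, d\sigma_{R_1} d\sigma_{R_2} d\sigma_{R_3} = I_{N_{R_3}}(\sigma_{R_1},\sigma_{R_2}) .
\]

We claim $A(t) \geq A(1)$. Write $s=(s_1,s_2,s_3)$. When $n \geq 3$, scaling gives $A(t)=F(\ell s)/\ell$ with $\ell=t^{2-n}$. The function $\ell \mapsto F(\ell s)$ is concave and nonnegative on $(0,1]$, so that $F(\ell s) \geq \ell F(s)$, as claimed. When $n=2$, scaling gives
\[
A(t)=F\big( s-(\log t)(1,1,1) \big)+\log t .
\]
This is a concave function of $\log t \in [0,\infty)$ with a finite limit at infinity, and so it is nondecreasing. In both cases we conclude
\begin{equation} \label{eq:Fbound}
F(s)=A(1) \leq I_{N_{R_3}}(\sigma_{R_1},\sigma_{R_2}) .
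\end{equation}

\subsubsection*{Step 3 --- conclusion}
Let $\eta$ be a smooth radial mollifier and let $\check\omega'$ be the reflection of $\omega'$ in the origin. Choose
\[
\rho_1=\eta*\omega , \qquad \rho_2=\eta*\check\omega' , \qquad \rho_3=\eta*\sigma_r , \qquad (R_1,R_2,R_3)=(R,R',r) .
\]
The hypotheses ensure $u_i \leq s_i$, so that $\rho_i^{s_i}=\rho_i$. Thus \eqref{eq:Fbound} says
\[
\iint (N_r*\eta*\eta*\eta)(x-y) \, d\omega(x) d\omega'(y) \leq I_{N_r}(\sigma_R,\sigma_{R'}) .
\]
Since $N_r$ is continuous, letting $\eta$ shrink to a point mass completes the proof. \qed

\section{\bf Proofs of Theorem \ref{th:rearrangement} and Theorem \ref{th:PS}}
\label{sec:mainproof}

\subsection*{Proof of Theorem \ref{th:rearrangement}}
Part (a) follows from the bound on $R$ and integration of \eqref{eq:layerenergy}.

Take $D$ larger than the diameters of $\supp \mu$ and $\supp \mu^\sharp$. For almost every $(m,m')$, combining \eqref{eq:layerbound} and \eqref{eq:layerenergy} with Proposition \ref{pr:pairs} gives
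\begin{equation} \label{eq:pairtrunc}
I_{N-N_r}(\omega_m,\omega_{m'}) \geq I_{N-N_r}(\sigma_{R(m)},\sigma_{R(m')}) , \qquad r>0 .
\end{equation}
The mutual Newtonian energies are finite, and so the diagonal $x=y$ carries no mass. By \eqref{eq:taylor} and another use of \eqref{eq:layerenergy},
\begin{equation} \label{eq:pairG}
I_G(\omega_m,\omega_{m'}) \geq I_G(\sigma_{R(m)},\sigma_{R(m')}) .
\end{equation}
Integrating over $m$ and $m'$ proves the inequality in (b).

For (c), integrate \eqref{eq:pairG} over $m'$ only. For almost every $m$ we obtain
\[
\int G\mu^\sharp \, d\sigma_{R(m)} \leq \int G\mu \, d\omega_m \leq E .
\]
Since $G\mu^\sharp$ is radial, it is at most $E$ almost everywhere with respect to $\mu^\sharp$. Lower semicontinuity extends the bound to $\supp \mu^\sharp$.

It remains to treat equality in (b). By \eqref{eq:taylor} and part (a),
\[
0=I_G(\mu)-I_G(\mu^\sharp)=\int_{(0,D)} \big( I_{N_r}(\mu^\sharp)-I_{N_r}(\mu) \big) \, d\kappa(r) .
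\]
The integrand is continuous, and is nonnegative by \eqref{eq:pairtrunc}. It vanishes for $r<D$ because $\kappa$ charges every interval, and it vanishes trivially for $r \geq D$. Thus $|x-y|$ has the same distribution for $\mu$ as for $\mu^\sharp$. Translate $\mu$ so that its centroid is the origin. Comparing the means of $|x-y|^2$ then yields
\begin{equation} \label{eq:moments}
\int_0^1 \! \int |x|^2 \, d\omega_m \, dm=\int_0^1 R(m)^2 \, dm .
\end{equation}

Now $|x|^2$ is a strictly convex, decreasing function of $N(x)$, and
\[
\int N \, d\omega_m=N\omega_m(0) \leq N(R(m)) .
\]
Jensen's inequality gives $\int |x|^2 \, d\omega_m \geq R(m)^2$, with equality only if $\omega_m$ lives on the sphere $|x|=R(m)$. By \eqref{eq:moments}, equality does hold for almost every $m$. For such $m$,
\[
I_N(\omega_m-\sigma_{R(m)})=I_N(\omega_m)-N(R(m)) \leq 0 ,
\]
and so $\omega_m=\sigma_{R(m)}$ by positivity. Hence $\mu=\mu^\sharp$. \qed

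\subsection*{Proof of Theorem \ref{th:PS}}
Center $B$ at the origin. We may assume $V_G(K)<\infty$. Let $\mu$ be a minimizing measure on $K$, so that $I_N(\mu)<\infty$. By Theorem \ref{th:rearrangement}(a) the measure $\mu^\sharp$ is supported in $B$, and so part (b) gives
\[
V_G(B) \leq I_G(\mu^\sharp) \leq I_G(\mu)=V_G(K) .
\]
If the two ends are equal then $\mu^\sharp$ is a minimizer for $B$. If also $\Phi$ is strictly convex, then $\mu$ is a translate of $\mu^\sharp$. \qed

\section{\bf Extremality of the ball among measures with bounded potential}
\label{sec:extremality}

In Theorem \ref{th:PS} the quantity held fixed is Newtonian capacity. The strip problem instead fixes the energy for a different kernel, and part (c) of Theorem \ref{th:rearrangement} allows us to handle that constraint.

\begin{theorem}[Ball maximizes truncated energies] \label{th:extremal}
Let $G$ be a subharmonic kernel that is strictly decreasing in $|x|$. Suppose $\beta$ is a radial probability measure on a closed ball $B$ of positive radius centered at the origin, with $G\beta=E<\infty$ at every interior point of $B$. If $\mu$ is a probability measure with $G\mu \leq E$ on $\supp \mu$, then
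\[
I_{N_r}(\mu) \leq I_{N_r}(\beta) , \qquad r>0 .
\]
If equality holds for all $r$ then $\mu$ is a translate of $\beta$.
\end{theorem}

\begin{proof}
The measure $\mu$ has finite $G$-energy and hence finite Newtonian energy. Let $\lambda=\mu^\sharp$. By Theorem \ref{th:rearrangement}(c) we have $G\lambda \leq E$ on $\supp \lambda$. We claim
\begin{equation} \label{eq:wneg}
w:=N\lambda-N\beta \leq 0 \qquad \text{on $\Rn$.}
\end{equation}

The potential $N\lambda$ is bounded above on $\supp \lambda$ and hence everywhere, and $N\beta(0)<\infty$ because $G\beta(0)=E$. Both potentials are averages of the functions $N_r$, by Newton's theorem. It follows that $w$ is continuous and has compact support. It follows too that $w \leq 0$ off the interior of $B$, since there $N\beta=N \geq N\lambda$.

Suppose $w$ has a positive maximum, and choose a maximum point $x_0$ with $|x_0|$ as large as possible. This point is interior to $B$. It also belongs to $\supp \lambda$, for otherwise $w$ would be subharmonic near $x_0$ and hence constant near $x_0$. Therefore
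\[
G\lambda(x_0) \leq E=G\beta(x_0) .
\]
On the other hand, apply \eqref{eq:taylor} with $D$ larger than the diameter of $B \cup \supp \lambda$. Since $N_r=\sigma_r*N$ and $b>0$, we find
\[
G\lambda(x_0)-G\beta(x_0) = b \, w(x_0)+\int_{(0,D)} \big( w(x_0)-(\sigma_r*w)(x_0) \big) \, d\kappa(r) > 0 .
\]
This contradiction proves \eqref{eq:wneg}.

Averaging \eqref{eq:wneg} over spheres gives $N_r \lambda \leq N_r \beta$. Theorem \ref{th:rearrangement}(b), for the convex function $\Phi(s)=-\min(s,N(r))$, supplies the first inequality in the chain
\[
I_{N_r}(\mu) \leq I_{N_r}(\lambda) \leq I_{N_r}(\beta,\lambda) \leq I_{N_r}(\beta) .
\]

If equality holds for all $r$, then $|x-y|$ has the same distribution for $\mu$, $\lambda$ and $\beta$. The equality statement of Theorem \ref{th:rearrangement}(b), applied to the kernel $|x|^2$, shows that $\mu$ is a translate of $\lambda$. Moreover $\lambda$ and $\beta$ have the same second moment, and so
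\[
0=\gamma \int |x|^2 \, d(\lambda-\beta)=-\int |x|^2 \Delta w=-2n \int w \, dx .
\]
Thus $w=0$ by \eqref{eq:wneg}, and $\lambda=\beta$.
\end{proof}

\section{\bf Proof of Theorem \ref{th:transverse}}
\label{sec:transverse}

Let $Y_j$ be the Yukawa kernel on $\Rn$ with Fourier transform
\[
\widehat{Y_j}(\xi)=\frac{\gamma}{|\xi|^2+\pi^2 j^2} , \qquad j \geq 1 .
\]
It is positive, radially decreasing and positive definite. Appendix \ref{sec:strip} shows that the Neumann kernel of the strip is
\begin{equation} \label{eq:series}
\cG(x,z)=N(x)+2\sum_{j \geq 1} Y_j(x) \cos \pi j z , \qquad x \neq 0 ,
\end{equation}
and that every strip potential has the form $\cG\mu(x,z)=\int \cG(x-y,z) \, d\mu(y)$ for a probability measure $\mu$. From now on, let
\[
G=\cG(\cdot,0)=N+2\sum_{j \geq 1} Y_j .
\]
Since $\Delta Y_j=\pi^2 j^2 Y_j>0$ away from the origin, $G$ is a strictly decreasing subharmonic kernel.

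\subsection*{A formula for the transverse energy}

\begin{proposition}[Transverse energy in terms of truncated energies] \label{pr:formula}
There is a probability measure $\varpi$ on $(0,\infty)$, with positive density, such that the kernel $H=\int N_r \, d\varpi(r)$ is finite and continuous, and
\[
\int_S \big( \partial_z \cG\mu \big)^2 \, dx dz=\gamma \big( I_G(\mu)-I_H(\mu) \big)
\]
for every probability measure $\mu$ on $\Rn$. The two sides may both be $+\infty$.
\end{proposition}

\begin{proof}
The function $P_j=\pi^2 j^2 Y_j/\gamma$ is a positive radial probability density, with second moment $2n/\pi^2 j^2$. These moments are summable. Hence the infinite convolution
\[
P=P_1*P_1*P_2*P_2*\cdots
\]
converges to a positive radial probability density with finite second moment. Writing $k=|\xi|$, we have
\[
\widehat{P}(\xi)=\prod_{j \geq 1} \Big( 1+\frac{k^2}{\pi^2 j^2} \Big)^{-2}=\frac{k^2}{\sinh^2 k} ,
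\]
and in particular $P$ is bounded. Let $\varpi$ be the distribution of $|x|$ under $P$. Then $H=N*P$ is finite and continuous. The function $N-H=\int (N-N_r) \, d\varpi$ is integrable because $\int (N-N_r) \, dx=\gamma r^2/2n$, and its Fourier transform is $\gamma(1-\widehat{P})/k^2$.

Since $\nabla \cG$ is locally integrable, $z \mapsto \cG\mu(x,z)$ is absolutely continuous for almost every $x$. Its Fourier coefficients are given by \eqref{eq:series}. Parseval's identity in $z$, followed by Tonelli's theorem, yields
\[
\int_S \big( \partial_z \cG\mu \big)^2 \, dx dz=4\sum_{j \geq 1} \pi^2 j^2 \int_\Rn (Y_j \mu)^2 \, dx=\gamma I_T(\mu) ,
\]
where $T=4\sum_{j \geq 1} Y_j*P_j$.

We show $T=G-H$. Both functions are integrable. From the partial fraction expansion
\[
\frac{1}{\sinh^2 k}=\frac{1}{k^2}+2\sum_{j \geq 1} \frac{k^2-\pi^2 j^2}{(k^2+\pi^2 j^2)^2}
\]
we compute
\[
\frac{\widehat{G-H}}{\gamma}=2\sum_{j \geq 1} \frac{1}{k^2+\pi^2 j^2}+\frac{1}{k^2}-\frac{1}{\sinh^2 k}=4\sum_{j \geq 1} \frac{\pi^2 j^2}{(k^2+\pi^2 j^2)^2}=\frac{\widehat{T}}{\gamma} .
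\]
Thus $T=G-H$ almost everywhere. Now $T$ is radially nonincreasing, being a sum of convolutions of such functions, while $G-H$ is continuous away from the origin and tends to $\infty$ there. So the equality holds everywhere.
\end{proof}

\subsection*{The inequality}
Center $B$ at the origin. By Lemma \ref{le:representation} we have $U=\cG\mu$ and $V=\cG\beta$, for probability measures $\mu$ on $K$ and $\beta$ on $B$. By Lemma \ref{le:ball}, the measure $\beta$ satisfies the hypotheses of Theorem \ref{th:extremal} and has $I_G(\beta)=E$. In particular, the right side of \eqref{eq:transverse} is finite.

If $I_G(\mu)=\infty$, then the left side of \eqref{eq:transverse} is infinite by Proposition \ref{pr:formula}, and strict inequality holds.

Suppose $I_G(\mu)<\infty$. Then $\mu$ gives no mass to the exceptional set $\{ x \in K : G\mu(x) \neq E \}$, as explained in the appendix. Thus $G\mu=E$ holds $\mu$-a.e. It follows that $I_G(\mu)=E$, and that $G\mu \leq E$ on $\supp \mu$ by lower semicontinuity. Proposition \ref{pr:formula} now gives
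\begin{equation} \label{eq:deficit}
\int_S (\partial_z U)^2 \, dx dz-\int_S (\partial_z V)^2 \, dx dz=\gamma \int_0^\infty \big( I_{N_r}(\beta)-I_{N_r}(\mu) \big) \, d\varpi(r) .
\end{equation}
The integrand is nonnegative by Theorem \ref{th:extremal}, which proves \eqref{eq:transverse}.

\subsection*{The equality case}
Suppose equality holds in \eqref{eq:transverse}. The integrand in \eqref{eq:deficit} is continuous and $\varpi$ has positive density, so the integrand vanishes for all $r$. By Theorem \ref{th:extremal}, after translating $K$ we have $\mu=\beta$. Lemma \ref{le:ball} then shows that $K \supset \supp \beta=B$ and that $U<E$ on $K \setminus B$. Hence $K \setminus B$ lies in the exceptional set, and so has inner $(n-1)$-capacity zero.

Conversely, suppose after translation that $K$ is the union of $B$ and such a set. Since $\beta$ has finite energy, $G\mu=E$ holds $\beta$-a.e., and therefore
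\[
E=\int G\mu \, d\beta=\int G\beta \, d\mu .
\]
Because $G\beta \leq E$ on $B$ and $G\beta<E$ outside $B$, the measure $\mu$ is supported in $B$. Thus $U$ is a strip potential for $B$ at level $E$, and $U=V$ by the uniqueness in Lemma \ref{le:ball}. \qed

\subsection*{Proof of Corollary \ref{co:thickness}}
By \cite[Theorem 3.1]{CL26b}, the energy $E_K$ is continuously differentiable, and $(tE_K)'$ equals a positive dimensional constant times the transverse energy of the equilibrium potential in $\Rn \times (-t,t)$. The same is true for $B$.

Suppose $E_K(t)=E_B(t)$. As verified in \cite[Section 6]{CL26b}, the two equilibrium potentials rescale to strip potentials for $K/t$ and $B/t$ at a common level. Theorem \ref{th:transverse} therefore gives $E_K'(t)>E_B'(t)$. Thus $E_K-E_B$ has positive derivative at each of its zeros. It can have only the one zero $t_0$, where it changes sign from negative to positive. \qed

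\appendix

\section{\bf Potential theory in the strip}
\label{sec:strip}

Let $\cG(x,z)$ be the Neumann kernel $G_1((x,z),(0,0))$ constructed by reflections in \cite[Section 3]{CL26b}, divided when $n \geq 3$ by the constant $c_{n-2}$ of that paper. It is even and $2$-periodic in $z$. By its definition and \cite[Proposition 4.1]{CL26b},
\[
-\Delta \cG=2\gamma \sum_{j \in {\mathbb Z}} \delta_{(0,2j)} \ \text{in $\R^{n+1}$} , \qquad \cG(x,z)=N(x)+O(|x|^{1-n}) \ \text{as $|x| \to \infty$,}
\]
uniformly in $z$.

The Fourier coefficient $\frac12 \int_{-1}^1 \cG(x,z) \cos \pi j z \, dz$ is a tempered fundamental solution of $(-\Delta+\pi^2 j^2)/\gamma$ on $\Rn$. It therefore equals $Y_j$ when $j \geq 1$, and the behavior at infinity shows it equals $N$ when $j=0$. For $x \neq 0$ the kernel is smooth in $z$, and so \eqref{eq:series} follows.

By construction, $G=\cG(\cdot,0)$ differs from a positive multiple of $|x|^{1-n}$ by a continuous function. Thus a measure of finite $G$-energy gives no mass to a compact set of $(n-1)$-capacity zero. By inner regularity, it gives no mass to a Borel set of inner $(n-1)$-capacity zero.

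\begin{lemma}[Representation of strip potentials] \label{le:representation}
If $U$ is a strip potential for $K$, then $U=\cG\mu$ for some probability measure $\mu$ on $K$.
\end{lemma}

\begin{proof}
The Riesz measure $-\Delta U$ is supported in $K$. Write it as $2\gamma \mu$. Then $U=\cG\mu+h$, where $h$ is harmonic in $S$ and satisfies the Neumann condition. Repeated reflection extends $h$ to a harmonic function on $\R^{n+1}$ with at most logarithmic growth, so $h$ is constant. Since
\[
h=(1-|\mu|)N(x)+O(|x|^{1-n}) \qquad \text{as $|x| \to \infty$,}
\]
we conclude that $h=0$ and $|\mu|=1$.
\end{proof}

\begin{lemma}[Potential of the ball] \label{le:ball}
A closed ball $B \subset \Rn$ of positive radius, centered at the origin, has at most one strip potential $V=\cG\beta$ at level $E$. The measure $\beta$ is radial, with $\supp \beta=B$ and $I_G(\beta)=E$. Further, $G\beta=E$ in the interior of $B$, $G\beta \leq E$ on $\partial B$, and $G\beta<E$ outside $B$.
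\end{lemma}

\begin{proof}
Lebesgue measure on $B$ has finite $G$-energy, and so $G\beta=E$ almost everywhere on $B$. Lower semicontinuity gives $G\beta \leq E$ on all of $B$. Thus $\beta$ has finite energy and does not charge the exceptional set, so that $I_G(\beta)=E$.

If $\cG\beta'$ is another strip potential for $B$ at level $E$, then the same reasoning gives $I_G(\beta')=I_G(\beta,\beta')=E$, and hence $I_G(\beta-\beta')=0$. Each $Y_j$ is positive definite, so $I_N(\beta-\beta') \leq 0$ and $\beta'=\beta$. Applying this uniqueness to rotations of $\beta$ shows that $\beta$ is radial.

Let $x_0$ be interior to $B$. The averages of $G\beta$ over small balls centered at $x_0$ equal $E$. The average of $|x|^{1-n}$ over any ball is at most a dimensional constant times the value at the center, and $G\beta(x_0)<\infty$. Dominated convergence therefore shows that the averages tend to $G\beta(x_0)$. Hence $G\beta(x_0)=E$.

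Off $\supp \beta$ we have $\Delta G\beta \geq 2\pi^2 Y_1\beta>0$, so $G\beta$ is not constant on any open set there. Thus $\supp \beta=B$. Finally, a point outside $B$ is farther from each point of $B$ than is its radial projection onto $\partial B$. Since $G$ is strictly decreasing, $G\beta<E$ outside $B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM20} V. Agostiniani and L. Mazzieri, \emph{Monotonicity formulas in potential theory}, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 6.

\bibitem{BCCT08} J. Bennett, A. Carbery, M. Christ and T. Tao, \emph{The Brascamp--Lieb inequalities: finiteness, structure and extremals}, Geom. Funct. Anal. 17 (2008), 1343--1415.

\bibitem{BR99} V. S. Buyarov and E. A. Rakhmanov, \emph{Families of equilibrium measures in an external field on the real axis}, Sb. Math. 190 (1999), 791--802.

\bibitem{CLL04} E. A. Carlen, E. H. Lieb and M. Loss, \emph{A sharp analog of Young's inequality on $S^N$ and related entropy inequalities}, J. Geom. Anal. 14 (2004), 487--520.

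\bibitem{C67} L. Carleson, \emph{Selected Problems on Exceptional Sets}, Van Nostrand, Princeton, 1967.

\bibitem{CL24} C. Clark and R. S. Laugesen, \emph{Balls minimize moments of logarithmic and Newtonian equilibrium measures}, arXiv:2403.12867.

\bibitem{CL25} C. Clark and R. S. Laugesen, \emph{Maximizing Riesz capacity ratios: conjectures and theorems}, arXiv:2410.14809.

\bibitem{CL26a} C. Clark and R. S. Laugesen, \emph{Riesz energy deformation through insulated strips}, arXiv:2603.04649.

\bibitem{CL26b} C. Clark and R. S. Laugesen, \emph{Toward P\'olya and Szeg\H{o}'s conjecture for logarithmic vs Newtonian capacity}, arXiv:2609.35438.

\bibitem{D26} Z. Deng, \emph{A proof of a P\'olya--Szeg\H{o} conjecture: a PDE approach to capacity inequalities}, arXiv:2611.26633.

\bibitem{DS97} P. D. Dragnev and E. B. Saff, \emph{Constrained energy problems with applications to orthogonal polynomials of a discrete variable}, J. Anal. Math. 72 (1997), 223--259.

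\bibitem{L72} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, New York, 1972.

\bibitem{PS45} G. P\'olya and G. Szeg\H{o}, \emph{Inequalities for the capacity of a condenser}, Amer. J. Math. 67 (1945), 1--32.

\bibitem{R96} E. A. Rakhmanov, \emph{Equilibrium measure and the distribution of zeros of the extremal polynomials of a discrete variable}, Sb. Math. 187 (1996), 1213--1228.

\bibitem{ST97} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, Berlin, 1997.

\bibitem{SSX26} M. Su, Q. Sun and G. Xiong, \emph{Sharp Riesz capacity inequalities and the P\'olya--Szeg\H{o} conjecture}, arXiv:2610.04811.

\end{thebibliography}

\end{document}
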